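# Recovering the Long Regression Coefficient from a Random Sample of Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coefficient stability methods are motivated by the idea that the observed controls are a random sample of all relevant covariates. We show that this idea is enough to recover the long regression coefficient, and hence its sign, without exogenous controls or a model of their correlations. We require that collinearity is bounded and that no covariate dominates, and neither condition can be dropped. The researcher needs to know either the fraction $p$ of covariates observed or the long R-squared. We also find a sharp threshold. Let $N$ be the effective number of covariates and $\kappa$ the bound on their condition number. With $p$ known, the optimal error is of order $N^{-1/2}$ if $p>((\kappa-1)/(\kappa+1))^2$, and is polynomially larger if this inequality is reversed.

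## 1 Introduction

Empirical researchers often use the controls they have to reason about the controls they lack. Altonji, Elder, and Taber (2005) justified this practice by viewing the observed controls as a random draw from a larger collection. Oster (2019) turned their argument into a widely used procedure. Its inputs are two regressions, a guess at the long R-squared, and a selection ratio $\delta$ whose benchmark value is one.

That procedure has serious problems. Masten and Poirier (2026) prove that values of $\delta$ arbitrarily close to one are always compatible with a coefficient of the opposite sign. Diegert, Masten, and Poirier (2026) prove that, with correlated controls, the version of $\delta$ that the procedure uses can converge to any real number under random sampling of covariates. These results concern one parameter, and they leave the underlying question open:

> If the observed controls really are a random sample of all covariates, do they reveal the long regression coefficient, or at least its sign?

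In this paper we show that they do. Section 2 describes the model. The covariates may have any covariance matrix with bounded condition number, and the correlations involving omitted covariates are unknown. We first show that the statistics used in Oster's procedure cannot determine the sign in this model. In Section 3 we construct an estimator that uses the full covariance matrix of the observed variables. It is uniformly consistent however small the sampling fraction $p$ is. A second estimator is consistent when $p$ is unknown and the long R-squared is known.

Section 4 asks a quantitative question:

> What fraction of the covariates must be observed for the error to be of the same order as with uncorrelated controls?

The answer is $r^2$, where $r=(\kappa-1)/(\kappa+1)$. Above this threshold an exactly unbiased extrapolation of the explained covariances attains the optimal rate, and gives finite-sample confidence sets. Below it no estimator attains that rate. Section 5 shows that the assumptions are needed and lists what remains open. Section 6 concludes. All proofs are in the appendix.

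Two earlier papers are closest to this one. Altonji, Conley, Elder, and Taber (2019) use the same sampling scheme. They obtain interval estimators under structural assumptions on the covariates, such as a factor model. Loh and Vansteelandt (2021) suggest that random sampling should allow the bias to be removed by deleting controls and extrapolating, and they propose a spline procedure that they describe as heuristic. To our knowledge, uniform consistency over unstructured covariance matrices, the threshold, and the lower bounds are new. Our analysis complements Cinelli and Hazlett (2020) and Diegert, Masten, and Poirier (2025), who bound the bias given sensitivity parameters and do not assume random sampling.

Several of our tools have precedents. The unbiased estimator follows Horvitz and Thompson (1952) and Good and Toulmin (1956). Polyanskiy, Suresh, and Wu (2017) find a related phase transition for erased binary strings. Kong and Valiant (2018) estimate explained variance by polynomial approximation, and Levi and Yoshida (2018) minimize quadratic functions from random submatrices under a different scaling. Lemma 2 is a Markov-type inequality on the cube; see Eskenazis and Ivanisvili (2020) for that literature. Lower bounds built from orthogonal polynomials appear in, for example, Cai and Low (2011).

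## 2 Setup and Assumptions

### 2.1 Regressions of Interest

Let $Y$ be an outcome, $X$ a treatment, and $W=(W_1,\dots,W_K)$ the vector of all relevant covariates. Any baseline controls have been partialled out. The researcher observes a subset $S\subseteq\{1,\dots,K\}$ of the covariates. The **short**, **medium**, and **long** regressions project $Y$ on $(1,X)$, $(1,X,W_S)$, and $(1,X,W)$. The parameter of interest is $\beta_{\rm long}$, the coefficient on $X$ in the long regression.

Let $\Sigma=\operatorname{var}(W)$, $c_Y=\operatorname{cov}(W,Y)$, $c_X=\operatorname{cov}(W,X)$, and $\mathbf c=(c_Y,c_X)$. Let $\Theta=(\theta_Y,\theta_X)=\Sigma^{-1}\mathbf c$ hold the coefficients from regressing $Y$ and $X$ on $W$. The part of $\operatorname{var}(Y,X)$ explained by a set $T$ of covariates is
$$G(T)=\mathbf c_T'\Sigma_{TT}^{-1}\mathbf c_T .$$
Write $G=G(\{1,\dots,K\})$ and $V=\operatorname{var}(Y,X)-G$.

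**Assumption A1.** $\operatorname{var}(Y,X,W)$ is finite, $\operatorname{var}(Y)=\operatorname{var}(X)=1$, and $V_{XX}\ge v$ for a known $v\in(0,1/2]$.

By the Frisch–Waugh–Lovell theorem, $\beta_{\rm long}=V_{YX}/V_{XX}$. Moreover $|\beta_{\rm long}|\le v^{-1/2}$, and for every $b$,
$$(1,-b)V(1,-b)'=1-R^2_{\rm long}+(b-\beta_{\rm long})^2V_{XX}.\tag{1}$$

Given an estimate $\widehat G$, set $\widehat V=\operatorname{var}(Y,X)-\widehat G$ and $\widehat\beta(\widehat G)=\widehat V_{YX}/\max\{\widehat V_{XX},v\}$. Then
$$|\widehat\beta(\widehat G)-\beta_{\rm long}|\le v^{-1}\big(|\widehat G_{YX}-G_{YX}|+v^{-1/2}|\widehat G_{XX}-G_{XX}|\big).\tag{2}$$
So it suffices to estimate the $2\times2$ matrix $G$.

### 2.2 Sampling the Covariates

**Assumption A2 (Random sampling).** Each covariate belongs to $S$ independently with probability $p\in(0,1)$.

**Assumption A3 (Bounded collinearity).** The eigenvalues of $\Sigma$ lie in $[1-r,1+r]$ for a known $r\in(0,1)$.

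After a common rescaling of the covariates, A3 says that the condition number of $\Sigma$ is at most $\kappa=(1+r)/(1-r)$. Exogenous controls correspond to the limit $r=0$. By Wielandt's inequality, the R-squared of any index of the omitted covariates on the observed ones is at most $r^2$.

**Assumption A4 (No dominant covariate).** $\sum_k\theta_{Y,k}^4\le1/N$ and $\sum_k\theta_{X,k}^4\le 1/N$.

These sums are Herfindahl indices of covariate importance, so we call $N$ the effective number of covariates. If the coefficients are $O(K^{-1/2})$, we can take $N$ proportional to $K$.

Let $\mathcal P_N$ be the set of distributions of $(Y,X,W)$, with any $K$, that satisfy A1, A3, and A4. As in Masten and Poirier (2026), the population distribution of the observed variables $(Y,X,W_S)$ is treated as known. Probabilities therefore refer to the draw of $S$ and to any randomization by the researcher. Define the minimax risk
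$$\mathcal R_N=\inf_{\widehat\beta}\ \sup_{\mathcal P_N}\ \mathbb E|\widehat\beta-\beta_{\rm long}|.$$
The infimum allows knowledge of $p$, $K$, and the labels in $S$. Our estimators use neither $K$ nor the labels. The positive constants $C$ and $c_0$ depend only on $(p,r,v)$ and may change between appearances.

### 2.3 Two Regressions Are Not Enough

Oster's procedure uses the data only through $\beta_{\rm short}$, $R^2_{\rm short}$, $\beta_{\rm med}$, $R^2_{\rm med}$, $R^2_{X\sim W_S}$, $\operatorname{var}(Y)$, and $\operatorname{var}(X)$.

**Proposition 1.** Suppose A2 holds. For every $p$ and $r$ there are $b>0$ and two sequences of distributions in $\mathcal P_N$ with the following properties. They have the same $R^2_{\rm long}$, and the seven statistics above have the same probability limits as $N\to\infty$. But $\beta_{\rm long}=b$ in one sequence and $\beta_{\rm long}=-b$ in the other.

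In the example, $\beta_{\rm short}=0$ and $\beta_{\rm med}\to0$, so the coefficient looks perfectly stable. Thus no continuous function of these statistics, $p$, and $R^2_{\rm long}$ is a consistent bias adjustment.

## 3 Recovering $\beta_{\rm long}$

### 3.1 When the Sampling Fraction Is Known

Fix positive integers $L$ and $J$, and define
$$q=1-(1-p)^{1/(2JL)},\qquad \bar r=\frac{1+r}2,\qquad \Lambda=\frac{576}{(1-r)q^2},\qquad \tau_t=q\,\bar r^L\Lambda^{t-L}.$$
Note that $q\ge p/(2JL)$. Let $\psi_t$ clip each coordinate of a vector to $[-\tau_t,\tau_t]$. The estimator has three steps.

1. **Form overlapping folds.** For each $k\in S$, draw $2JL$ independent Bernoulli($q$) indicators, conditional on at least one being 1. For $k\notin S$, set all indicators to 0. Under A2, the resulting $2JL$ folds are *independent* Bernoulli($q$) samples of all $K$ covariates.

2. **Iterate.** Take $L$ folds, with diagonal indicator matrices $P_1,\dots,P_L$. For $c=c_Y$ and $c=c_X$, set $u_0=0$ and
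$$u_t=q^{-1}P_t\,\psi_t\big(c+(I-\Sigma)u_{t-1}\big),\qquad t=1,\dots,L.\tag{3}$$
The two final vectors form a $K\times 2$ matrix. Do this $2J$ times, on disjoint groups of folds. Let $U_1$ be the average of the first $J$ matrices and $U_2$ the average of the rest.

3. **Combine.** With $\operatorname{sym}(M)=(M+M')/2$, set $\widehat G=\operatorname{sym}(\mathbf c'U_2+U_1'\mathbf c-U_1'\Sigma U_2)$.

Every $u_t$ is supported on $S$, so only observed covariances enter these steps. By construction,
$$G-\widehat G=\operatorname{sym}\big[(\Theta-U_1)'\Sigma(\Theta-U_2)\big].\tag{4}$$

We now state the first main result.

**Theorem 1.** Suppose A1–A4 hold and $p$ is known. Let $J=1$, and let $L$ satisfy $(2\Lambda)^{2L}\le N$. Then
$$\big(\mathbb E|\widehat\beta(\widehat G)-\beta_{\rm long}|^2\big)^{1/2}\le C\,\bar r^{2L}.$$
Consequently, for every $p\in(0,1)$ and $r\in(0,1)$, and all large $N$,
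$$\mathcal R_N\le N^{-c_0/\log\log N}\to0 .$$

In particular, if $|\beta_{\rm long}|$ is bounded away from zero, its sign is recovered with probability tending to one.

#### Intuition

A researcher who saw every covariate could find $\theta$ by iterating $u\mapsto c+(I-\Sigma)u$, which contracts at rate $r$. Equation (3) runs this iteration on a fresh sample of covariates at each step. The sampling noise has a large norm. But if the iterate is spread over many coordinates, the noise is nearly orthogonal to any fixed direction, and so has little effect on (4).

The difficulty is that A4 restricts only the limit $\theta$. Intermediate iterates may concentrate on a few covariates, which may be unobserved. Clipping prevents this. It does not harm convergence, because it is nonexpansive and nearly fixes $\theta$.

### 3.2 When the Long R-squared Is Known

Applied researchers usually specify $R^2_{\rm long}$ rather than $p$. That information is also sufficient.

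Fix $\eta\in(0,1/2)$, and let $L=\lceil\log\eta/\log\bar r\rceil$ and $J=\lceil\eta^{-5}\rceil$. Consider the candidate fractions $p_i=(1-\eta^2)^i$, $i=0,1,\dots$, that are at least $\eta$. Compute $\widehat G_i$ and $\widehat V_i$ as in Section 3.1, with $p_i$ in place of $p$. Stop at the first $i$ for which
$$\min_{|b|\le v^{-1/2}}(1,-b)\widehat V_i(1,-b)'\le1-R^2_{\rm long}+\eta,$$
and let $\widetilde\beta$ be a minimizer. If there is no such $i$, set $\widetilde\beta=0$. In words, we extrapolate further and further until the implied R-squared reaches its assumed value.

**Theorem 2.** Suppose A1–A4 hold, $R^2_{\rm long}$ is known, and $p$ is unknown. There is a constant $C$ such that, if $\eta\le1/C$ and $\log N\ge C(\log\eta)^2$, then
$$\mathbb P\big(|\widetilde\beta-\beta_{\rm long}|>C\sqrt\eta\big)\le C\eta .$$

For example, $\eta=\exp(-(\log N)^{1/3})$ gives uniform consistency. The ambiguity among the roots of Oster's cubic has no counterpart here. By equation (1), any coefficient that nearly attains the long R-squared must be near $\beta_{\rm long}$.

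## 4 How Many Covariates Must Be Observed?

### 4.1 Extrapolating the Stability Path

Suppose we keep each observed control with probability $t$, and average the explained covariance matrix over these deletions. This gives a polynomial that is computable from the data:
$$F(t)=\sum_{T\subseteq S}t^{|T|}(1-t)^{|S|-|T|}\,G(T).$$
The short and medium regressions use only $F(0)$ and $F(1)$. We instead evaluate $F$ at $t=1/p$. Define
$$\rho=\frac{r}{1+\sqrt{1-r^2}},\qquad\rho_p=\frac{\sqrt p}{1+\sqrt{1-p}},$$
so that $\rho<\rho_p$ if and only if $p>r^2$.

**Theorem 3.** Suppose A1–A4 hold and $p$ is known. Then $\mathbb EF(1/p)=G$. If $p>r^2$, each entry of $F(1/p)$ has variance at most $D^2/N$, where
$$D=\frac{4\sqrt{1-r^2}}{\rho_p(1-\rho/\rho_p)^3}.$$
In this case $c_0N^{-1/2}\le\mathcal R_N\le CN^{-1/2}$ for all $N\ge1$.

Let $\widehat V=\operatorname{var}(Y,X)-F(1/p)$. When $p>r^2$, Chebyshev's inequality shows that
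$$\Big\{b:\ |\widehat V_{YX}-b\widehat V_{XX}|\le(1+|b|)D/\sqrt{\alpha N}\Big\}$$
contains $\beta_{\rm long}$ with probability at least $1-\alpha$.

### 4.2 The Threshold Is Sharp

The next result shows that the condition $p>r^2$ is not a defect of this particular estimator.

**Theorem 4.** Suppose A2 holds with $p<r^2$. There is $c_0>0$ such that the following holds for all large $N$. For every rule that guesses the sign of $\beta_{\rm long}$, there is a distribution in $\mathcal P_N$ with $|\beta_{\rm long}|\ge N^{-1/2+c_0}$ at which the rule errs with probability at least $0.4$. Hence $\mathcal R_N\ge0.4\,N^{-1/2+c_0}$.

For example, suppose half of the covariates are observed. Then the $N^{-1/2}$ rate is attainable if $\kappa<3+2\sqrt2\approx5.83$, and unattainable if $\kappa>3+2\sqrt2$.

#### Intuition

The loss in explained variance from omitting covariates is a sum of interactions among them. In the worst case, the interactions of order $j$ have total squared size of roughly $N^{-1}(r^2/(1-r^2))^j$. Correcting for them multiplies this by $((1-p)/p)^j$. The resulting geometric series converges exactly when $p>r^2$.

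## 5 The Role of the Assumptions

### 5.1 Collinearity and Dominant Covariates

A4 cannot be dropped, since a single covariate can determine the sign of $\beta_{\rm long}$ and is missed with probability $1-p$. Nor can A3.

**Proposition 2.** Suppose A2 holds.

1. For every $p$ and $r$, and all large $N$, $\mathcal R_N\ge c_0N^{-\log\rho/\log p}$.
2. Suppose A3 is weakened to require only that the eigenvalues lie in $(0,2)$. Then for every $p$ and $N$, every rule gets the sign wrong with probability at least $0.4$ at some distribution with $|\beta_{\rm long}|=1/6$. This holds even if $R^2_{\rm long}$ is also known.

The exponent in part 1 tends to zero as $r\to1$ or $p\to0$. Masten and Poirier (2026) trace Oster's sign reversals to near collinearity of the treatment with the covariates. Part 2 shows that near collinearity among the covariates themselves defeats every method.

### 5.2 Estimated Covariances

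Suppose $\operatorname{var}(Y,X,W_S)$ is estimated with operator norm error $\epsilon\le1$. Since $\psi_t$ is nonexpansive, induction on (3) shows that $\widehat G$ changes by at most $\epsilon(C/q)^{2L}$. So the estimator in Theorem 1 remains consistent if $\epsilon\to0$ in probability and $L\to\infty$ slowly enough.

### 5.3 Limitations

We do not determine the exact rate below the threshold, where our upper and lower bounds differ by a factor of order $\log\log N$ in the exponent. The boundary case $p=r^2$ is also open. The constants in Section 3 are too large for those bounds to be informative with a few dozen controls, and computing $F(1/p)$ directly takes $2^{|S|}$ regressions.

A3 rules out strong common factors unless they are among the baseline controls. Our assumptions therefore do not nest the factor model of Altonji et al. (2019). Finally, A2 is a strong assumption about how data are collected. We study what it implies, and do not claim that it holds in any given application.

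## 6 Conclusion

Random sampling of covariates does carry enough information to remove omitted variable bias, even when the controls are endogenous. That information is lost when the data are reduced to a short and a medium regression. The full covariance matrix of the observed variables, together with either $p$ or $R^2_{\rm long}$, determines $\beta_{\rm long}$ as the effective number of covariates grows. With $p$ known, the threshold for the $N^{-1/2}$ rate is $p=r^2$.

## Appendix: Proofs

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order. The rising factorial is $(a)_\ell=a(a+1)\cdots(a+\ell-1)$. The facts we use about special functions are stated where needed, and can be found in Andrews, Askey, and Roy (1999).

A1 and A3 imply that each column $\theta$ of $\Theta$ and each column $c$ of $\mathbf c$ satisfy $\|\theta\|^2\le1/(1-r)$ and $\|c\|^2\le2$. In all examples $(Y,X,W)$ is mean-zero Gaussian, so the data are equivalent to $S$ and $\operatorname{var}(Y,X,W_S)$. In examples with $B$ blocks, $\Sigma$ is block diagonal.

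### Section 2

**Proof of Proposition 1.** Take $B=\lceil N\rceil$ blocks of three unit-variance covariates. In each block the first two have correlation $r$, and the third is uncorrelated with both. Let $\zeta=r/(1-r^2)$ and $\operatorname{cov}(Y,X)=0$. On each block set
$$c_X=\gamma(1,0,1)'/\sqrt B,\qquad c_Y=\pm\gamma(0,1,p\zeta)'/\sqrt B .$$
For a small constant $\gamma>0$, we have $V\succeq I/2$ and A4 holds.

Let $S_{b1},S_{b2},S_{b3}$ be the inclusion indicators in block $b$. Then
$$G_{YX}(S)=\pm\frac{\gamma^2\zeta}{B}\sum_b(pS_{b3}-S_{b1}S_{b2})\to0$$
in probability, while $G_{YX}=\mp\gamma^2\zeta(1-p)$. The diagonal entries of $G(S)$ converge by the law of large numbers. Neither they nor the diagonal entries of $G$ depend on the choice of sign. The claims follow, since $\beta_{\rm long}=-G_{YX}/(1-G_{XX})$. ∎

### Section 3

For a random vector $a$, let $\Gamma(a)=\mathbb E\,aa'$, $|a|_2=(\mathbb E\|a\|^2)^{1/2}$, and $|a|_4=(\mathbb E\sum_ka_k^4)^{1/4}$. If $a$ and $b$ are independent, then
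$$\mathbb E(a'\Sigma b)^2=\operatorname{tr}\big(\Sigma\Gamma(a)\Sigma\Gamma(b)\big)\le4\|\Gamma(a)\|_F\|\Gamma(b)\|_F.\tag{5}$$
We also use the fact that $0\preceq M_1\preceq M_2$ implies $\|M_1\|_F\le\|M_2\|_F$.

**Lemma 1 (Clipped iteration).** Suppose A3 holds, and the folds in (3) are independent Bernoulli($q$) samples, $q\in(0,1]$. Let $\theta^\circ$ be a nonrandom vector with $\|\theta^\circ\|^2\le1/(1-r)$ and $|\theta^\circ|_4^2\le(2\Lambda)^{-L}$. Let $d=\|c-\Sigma\theta^\circ\|$. Then
$$\|\Gamma(u_L-\theta^\circ)\|_F\le176\,(\bar r^L+d)^2/(1-r)^2 .$$

**Proof.** Let $A=I-\Sigma$, so that $\|A\|\le r$. Define
$$y_t=c+Au_{t-1},\qquad z_t=\psi_t(y_t),\qquad\xi_t=u_t-z_t,\qquad w_t=\theta^\circ+\sum_{s<t}A^{t-s}\xi_s .$$
Let $e_t=y_t-w_t$, $f_t=z_t-w_t$, and $f_0=-\theta^\circ$. Substitution gives
$$u_t-\theta^\circ=f_t+\sum_{s\le t}A^{t-s}\xi_s,\qquad e_t=(c-\Sigma\theta^\circ)+Af_{t-1}.\tag{6}$$

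*Step 1: The noise.* Given the earlier folds, the coordinates of $\xi_s$ are independent with mean zero. Their second and fourth moments are at most $z_{s,l}^2/q$ and $z_{s,l}^4/q^3$. Let $H$ be a fixed matrix with $\|H\|\le1$. The rows and columns of $(H_{kl}^2)$ sum to at most one. Hence, conditionally,
$$\mathbb E(H\xi_s)_k^4\le\frac3{q^2}\Big(\sum_lH_{kl}^2z_{s,l}^2\Big)^2+\frac1{q^3}\sum_lH_{kl}^4z_{s,l}^4\le\frac4{q^3}\sum_lH_{kl}^2z_{s,l}^4 .$$
Summing over $k$ gives
$$|H\xi_s|_4\le\sqrt2\,q^{-3/4}|z_s|_4.\tag{7}$$

*Step 2: Induction.* Let $m_t=4(\bar r^t+d)/(1-r)$. We claim that for $1\le t\le L$,
$$|f_t|_2\le m_t\qquad\text{and}\qquad|z_t|_4\le3\sqrt{\tau_tm_t}.$$
The first bound also holds at $t=0$. Suppose the claim holds before time $t$.

Since $\bar r\ge1/2$, we have $\tau_sm_s\le(2/\Lambda)^{t-s}\tau_tm_t$ for $s\le t$. By (7) and the definition of $\Lambda$,
$$|w_t-\theta^\circ|_4\le12\,q^{-3/4}\Lambda^{-1/2}\sqrt{\tau_tm_t}\le\tfrac12\sqrt{(1-r)\tau_tm_t}.$$
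Also $|\theta^\circ|_4^2\le(2\Lambda)^{-L}\le\tau_1/2\le(1-r)\tau_tm_t/4$. Therefore
$$|w_t|_4^2\le(1-r)\tau_tm_t.$$

Next, $d\le(1-r)m_t/4$, $m_{t-1}\le m_t/\bar r$, and $r/\bar r\le1-(1-r)/2$. So (6) gives
$$|e_t|_2\le d+rm_{t-1}\le\Big(1-\frac{1-r}4\Big)m_t .$$

Write $f_t=[\psi_t(w_t+e_t)-\psi_t(w_t)]+[\psi_t(w_t)-w_t]$. Clipping is nonexpansive, and $(|a|-\tau)_+\le a^2/(4\tau)$. Hence
$$|f_t|_2\le|e_t|_2+|w_t|_4^2/(4\tau_t)\le m_t .$$
Coordinate $k$ of the first bracket is at most $\min\{2\tau_t,|e_{t,k}|\}$ in absolute value. Hence
$$|z_t|_4\le|w_t|_4+\sqrt{2\tau_t|e_t|_2}\le3\sqrt{\tau_tm_t}.$$
This proves the claim.

*Step 3: Conclusion.* The $\xi_s$ are martingale differences. Each $\Gamma(\xi_s)$ is diagonal, with Frobenius norm at most $|z_s|_4^2/q$. So $\nu=\sum_{s\le L}A^{L-s}\xi_s$ satisfies
$$\|\Gamma(\nu)\|_F\le\frac9q\sum_{s\le L}\tau_sm_s\le\frac{18}q\tau_Lm_L=18\,\bar r^Lm_L\le\frac92m_L^2 .$$
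By (6), $\Gamma(u_L-\theta^\circ)\preceq2\Gamma(f_L)+2\Gamma(\nu)$. Since $\|\Gamma(f_L)\|_F\le|f_L|_2^2$, its Frobenius norm is at most $11m_L^2$. ∎

**Proof of Theorem 1.** Apply Lemma 1 to each column of $\Theta$, with $\theta^\circ=\theta$ and $d=0$. Its condition holds by A4 and $(2\Lambda)^{2L}\le N$. The matrices $U_1$ and $U_2$ are independent. By (4) and (5), each entry of $\widehat G-G$ has root mean square at most $C\bar r^{2L}$. Equation (2) gives the first claim.

Since $q\ge p/(2L)$, we have $\Lambda\le CL^2$. So $L=\lfloor\log N/(5\log\log N)\rfloor$ is admissible for large $N$, which gives the second claim. ∎

**Proof of Theorem 2.** Let $i^*$ be the last index with $p_i\ge p$. It belongs to the grid when $\eta\le p$, and $i^*+1\le C\eta^{-2}$.

Fix $i\le i^*$. Enlarge $S$ to a set $T$ by adding each omitted covariate independently with probability $(p/p_i-p)/(1-p)$. Then $T$ is a Bernoulli($p/p_i$) sample. Given $T$, the set $S$ is a Bernoulli($p_i$) sample of $T$. So, conditional on $T$, Lemma 1 applies to $(\Sigma_{TT},c_T)$. We pad vectors indexed by $T$ with zeros, and note that (4) still holds. Here $\Lambda\le C(JL)^2\le C\eta^{-12}$, so the condition on $N$ ensures that $(2\Lambda)^{2L}\le N$.

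*Step 1: No candidate overshoots.* Apply Lemma 1 with $\theta^\circ=0$ and $d\le\sqrt2$. Given $T$, a single run has a mean of bounded norm, and a covariance matrix of bounded Frobenius norm. Write $U_j=\bar U+E_j$, where $\bar U=\mathbb E[U_j\mid T]$. Given $T$, the matrices $E_1$ and $E_2$ are independent, and their columns have $\|\Gamma\|_F\le C/J$. By (4) and (5),
$$G-\widehat G_i=(\Theta-\bar U)'\Sigma(\Theta-\bar U)+R_i,\qquad\mathbb E\|R_i\|^2\le C/J .$$
The first term is positive semidefinite. By a union bound, with probability at least $1-C\eta^{-2}/(J\eta^2)\ge1-C\eta$,
$$\widehat V_i\succeq V-\eta I\quad\text{for all }i\le i^*.\tag{8}$$

*Step 2: The last candidate is accurate.* For $i=i^*$, each covariate is outside $T$ with probability less than $\eta^2$. Apply Lemma 1 with $\theta^\circ=\theta_T$. Then $d=\|\Sigma_{TT^c}\theta_{T^c}\|\le\|\theta_{T^c}\|$. Since $\bar r^L\le\eta$, conditional on $T$,
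$$\|\Gamma(u_L-\theta)\|_F\le C(\eta^2+\|\theta_{T^c}\|^2).$$
Averaging independent runs cannot increase this norm. By (4), (5), and $\mathbb E\|\theta_{T^c}\|^2\le C\eta^2$, we get $\mathbb E\|\widehat G_{i^*}-G\|\le C\eta^2$. So with probability at least $1-C\eta$,
$$\|\widehat V_{i^*}-V\|\le\eta/(1+1/v).\tag{9}$$

*Step 3: The stopping rule.* Suppose (8) and (9) hold. By (9) and (1), the value $b=\beta_{\rm long}$ satisfies the stopping inequality at $i^*$. So the rule stops at some $i\le i^*$. By (8),
$$(1,-\widetilde\beta)V(1,-\widetilde\beta)'\le1-R^2_{\rm long}+(2+1/v)\eta .$$
Equation (1) then gives $(\widetilde\beta-\beta_{\rm long})^2\le(2+1/v)\eta/v$. ∎

### Section 4

Let $x=(1-p)/p$. Identify subsets with vectors $s\in\{0,1\}^K$. Every function on this cube has a unique multilinear expansion
$$h(s)=\sum_Th_T\prod_{k\in T}(s_k-1).$$

**Lemma 2 (Extrapolation on the cube).** Let $h$ be vector valued, of degree at most $\ell$, with $\|h(s)\|\le1$ on the cube. Then
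$$\sum_Tx^{|T|}\|h_T\|^2\le(\ell+1)^2\rho_p^{-2\ell}.$$

**Proof.** Fix $j\le\ell$. Let $\varphi(a)$ stack the partial derivatives $\partial_Th(a,\dots,a)$ over all $T$ with $|T|=j$. This is a polynomial in $a$ of degree at most $\ell-j$, and $\varphi(1)=(h_T)_{|T|=j}$. Parseval's identity under independent Bernoulli($a$) coordinates gives
$$\|\varphi(a)\|^2\,a^j(1-a)^j\le1\qquad\text{for }a\in[0,1].$$

Let $\pi_0,\pi_1,\dots$ be the orthonormal Jacobi polynomials for the weight $a^j(1-a)^j$ on $[0,1]$. Their endpoint values are
$$\pi_{n-j}(1)^2=(2n+1)\binom nj\binom{n+j}j,\qquad n\ge j .$$
The coefficients of $\varphi$ in this basis have squared norms that sum to at most one. By Cauchy–Schwarz, $\|\varphi(1)\|^2\le\sum_{n=j}^\ell\pi_{n-j}(1)^2$.

Multiply by $x^j$ and sum over $j$. The Legendre polynomials satisfy $\mathsf P_n(1+2x)=\sum_j\binom nj\binom{n+j}jx^j$. Therefore
$$\sum_Tx^{|T|}\|h_T\|^2\le\sum_{n=0}^\ell(2n+1)\,\mathsf P_n(2/p-1).$$
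For $y\ge1$, Laplace's integral gives $\mathsf P_n(y)\le(y+\sqrt{y^2-1})^n$. At $y=2/p-1$ this bound equals $\rho_p^{-2n}$, and the result follows. ∎

**Proof of Theorem 3.** *Step 1: Mean and variance.* Let $\Omega=\Sigma^{-1}$. For a set $s$ with complement $\bar s$, let $M(s)$ equal $(\Omega_{\bar s\bar s})^{-1}$ on $\bar s\times\bar s$, and zero elsewhere. This block is the residual variance of $W_{\bar s}$ given $W_s$. Hence
$$G(s)=G-\Theta'M(s)\Theta.$$
The multilinear coefficients of $M$ are $M_T=\sum_{T'\subseteq T}(-1)^{|T'|}M(\overline{T'})$. Thus $M_\varnothing=0$, and $M_T$ is symmetric and supported on $T\times T$.

The multilinear extension of $G(\cdot)$ is $\sum_TG(T)\prod_{k\in T}s_k\prod_{k\notin T}(1-s_k)$. Its value at $s=S/p$ is $F(1/p)$. So
$$F(1/p)=G-\sum_{T\ne\varnothing}\Theta'M_T\Theta\prod_{k\in T}(S_k/p-1).$$
The variables $S_k/p-1$ are independent, with mean zero and variance $x$. This proves unbiasedness. The entry corresponding to columns $a,b$ of $\Theta$ has variance $\sum_Tx^{|T|}(a'M_Tb)^2$.

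Let $\mathbf e_k$ be the $k$th unit vector. By the support and symmetry of $M_T$,
$$(a'M_Tb)^2\le|T|^2\sum_{k,l}a_k^2b_l^2(M_T)_{kl}^2\le|T|^2\sum_k\frac{a_k^4+b_k^4}2\,\|M_T\mathbf e_k\|^2 .$$
By A4, it is enough to prove that for every $k$,
$$\Big(\sum_T|T|^2x^{|T|}\|M_T\mathbf e_k\|^2\Big)^{1/2}\le D.\tag{10}$$

*Step 2: Proof of (10).* Write $\Omega=(I-rE)/(1-r^2)$. By A3, $\|E\|\le1$. The Chebyshev polynomials $\mathsf T_\ell$ satisfy
$$\frac{\sqrt{1-r^2}}{1-ry}=1+2\sum_{\ell\ge1}\rho^\ell\,\mathsf T_\ell(y)\qquad\text{for }|y|\le1.$$
With $Q=\operatorname{diag}(1-s_k)$, it follows that
$$M(s)=\sqrt{1-r^2}\,\Big(Q+2\sum_{\ell\ge1}\rho^\ell\,Q\,\mathsf T_\ell(QEQ)\,Q\Big).$$
The matrix $Q\mathsf T_\ell(QEQ)Q$ has norm at most one. Since $Q^2=Q$, it has degree at most $\ell+1$ in $s$. Apply Lemma 2 to its $k$th column, and then use the triangle inequality. The left side of (10) is at most
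$$2\sqrt{1-r^2}\sum_{\ell\ge0}(\ell+1)(\ell+2)\,\rho^\ell\rho_p^{-\ell-1}=D .$$
Together with (2), this gives $\mathcal R_N\le CN^{-1/2}$.

*Step 3: The matching lower bound.* Let $K=\lceil N\rceil$, $\Sigma=I$, and $\operatorname{cov}(Y,X)=0$. Set $c_{X,k}=1/(2\sqrt K)$ and $c_{Y,k}=\sigma_k/(2\sqrt K)$, where the $\sigma_k$ are independent random signs. These distributions lie in $\mathcal P_N$, and $\beta_{\rm long}=-\sum_k\sigma_k/(3K)$. Given the data, the omitted signs remain independent and symmetric. By Khintchine's inequality, every estimator has average risk at least
$$\frac{\mathbb E\sqrt{(K-|S|)/2}}{3K}\ge c_0N^{-1/2}.\qquad∎$$

**Proof of Theorem 4.** We construct two priors on $\mathcal P_N$ that generate nearly the same data but opposite signs of $\beta_{\rm long}$. Fix constants with
$$\frac p{1-p}<\lambda_0<\lambda_1<\frac{r^2}{1-r^2}.$$
There are $B=\lceil N\rceil$ blocks, each of size $n=\lfloor(\log N)/5\rfloor$. Let
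$$d=n+1,\qquad n_1=\lfloor d(1-r)/2\rfloor,\qquad n_2=d-n_1,\qquad \ell=\lfloor\varepsilon n\rfloor.$$
The constant $\varepsilon\in(0,1)$ is chosen small below, and $N$ is then taken large.

Let $\Pi$ be a uniformly distributed orthogonal projection of rank $n_1$ on $\mathbb R^d$, with coordinates $0,\dots,n$. Then $t=\Pi_{00}$ has the Beta$(n_1/2,n_2/2)$ distribution. Let $h$ be the orthonormal polynomial of degree $\ell$ for this distribution.

Let $\Pi^-$ be $\Pi$ with row and column 0 deleted. Its eigenvalues are $1$ with multiplicity $n_1-1$, $0$ with multiplicity $n_2-1$, and $1-t$. Give a block the covariance matrix $\Sigma_b=(1+r)I-2r\Pi^-$. Then A3 holds, and
$$\operatorname{tr}\Sigma_b^{-1}=\text{constant}+g(t),\qquad g(t)=\frac1{1-r+2rt}.$$

*Step 1: The effect of $h$ on the parameter.* Choose the sign of $h$ so that $\Delta=\mathbb E[g(t)h(t)]\ge0$. Let $w$ be the Beta density, and let
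$$\mu=\mathbb E[t^\ell(1-t)^\ell]=\frac{(n_1/2)_\ell\,(n_2/2)_\ell}{(d/2)_{2\ell}}.$$
By Rodrigues' formula, $h$ is proportional to $H=w^{-1}(w\,t^\ell(1-t)^\ell)^{(\ell)}$, whose leading coefficient is $(-1)^\ell(d/2+\ell-1)_\ell$. Integrating by parts $\ell$ times gives
$$\mathbb EH^2=\ell!\,(d/2+\ell-1)_\ell\,\mu,\qquad\mathbb E[gH]=\ell!\,(2r)^\ell\mu\,\widetilde{\mathbb E}[g^{\ell+1}].$$
Here $\widetilde{\mathbb E}$ refers to the Beta$(n_1/2+\ell,n_2/2+\ell)$ distribution, whose mean is $\tilde t=(n_1+2\ell)/(d+4\ell)$. By Jensen's inequality and $g\ge1/2$,
$$\Delta^2\ge\frac{\ell!}4\left[\frac2{d+4\ell}\cdot\frac{n_1n_2}{(d+4\ell)^2}\cdot4r^2g(\tilde t)^2\right]^\ell .$$
As $n\to\infty$ and then $\varepsilon\to0$, we have $n_1n_2/(d+4\ell)^2\to(1-r^2)/4$ and $g(\tilde t)\to1/(1-r^2)$. So for small $\varepsilon$ and large $n$,
$$\Delta^2\ge\tfrac14\,\ell!\,(2\lambda_1/n)^\ell.\tag{11}$$

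*Step 2: The effect of $h$ on the data.* Suppose a set $T\subseteq\{1,\dots,n\}$ of size $s$ is observed in the block, and let $m=d-s$. We claim that
$$\mathbb E\big(\mathbb E[h(t)\mid\Pi_{TT}]\big)^2\le\mathcal I(s):=\frac{(1/2)_\ell\,(s/2)_\ell}{(n/2)_\ell\,(m/2)_\ell}.\tag{12}$$

Write $\Pi_{kl}=o_k'\Pi^\circ o_l$, where $\Pi^\circ$ is fixed and $(o_0,\dots,o_n)$ is a uniformly distributed orthonormal basis. The function $\Phi(o)=h(o'\Pi^\circ o)$ on the unit sphere is a spherical harmonic of degree $2\ell$, with unit $L^2$ norm. To see this, note that its harmonic components are invariant under $O(n_1)\times O(n_2)$. Those of degree below $2\ell$ are therefore polynomials in $t$ of degree below $\ell$, and they vanish by the orthogonality of $h$.

The matrix $\Pi_{TT}$ is a function of $(o_k)_{k\in T}$. By Jensen's inequality, the left side of (12) is at most $\mathbb E[\Phi(o)\Phi(\tilde o)]$. Here, given $(o_k)_{k\in T}$, the vectors $o$ and $\tilde o$ are independent and uniform on the unit sphere of the $m$-dimensional orthogonal complement.

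The law of $(o,\tilde o)$ is rotation invariant. So by the Funk–Hecke formula, the expectation of $\Phi(o)\Phi(\tilde o)$ given $z=o'\tilde o$ is the Gegenbauer polynomial of degree $2\ell$, normalized to equal one at $z=1$:
$${}_2F_1\Big(-\ell,\ \ell+\frac{n-1}2;\ \frac n2;\ 1-z^2\Big).$$
Since $\mathbb E(1-z^2)^i=(\frac{m-1}2)_i/(\frac m2)_i$, we obtain
$$\mathbb E[\Phi(o)\Phi(\tilde o)]={}_3F_2\Big(-\ell,\ \ell+\frac{n-1}2,\ \frac{m-1}2;\ \frac n2,\ \frac m2;\ 1\Big).$$
The Pfaff–Saalschütz identity states that
$${}_3F_2(-\ell,a,b;c,1+a+b-c-\ell;1)=\frac{(c-a)_\ell(c-b)_\ell}{(c)_\ell(c-a-b)_\ell}.$$
It shows that our sum equals $\mathcal I(s)$, which proves (12). This representation also shows that $\mathcal I(s)\le1$.

Choose $\eta\in(0,1-p)$ with $(p+3\eta)/(1-p-\eta)<\lambda_0$, and require $\varepsilon\le\eta$. If $s\le(p+\eta)n$, then
$$\mathcal I(s)\le\ell!\,(2/n)^\ell\big((s+2\ell)/m\big)^\ell\le\ell!\,(2\lambda_0/n)^\ell .$$
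By Hoeffding's inequality, $s>(p+\eta)n$ has probability at most $e^{-2\eta^2n}$. Since $\varepsilon\log\varepsilon\to0$, for small $\varepsilon$ and large $n$,
$$\ell!\,(2\lambda_0/n)^\ell\ge\big(2\lambda_0\ell/(en)\big)^\ell\ge e^{-2\eta^2n}.$$
Let $\bar{\mathcal I}=2\,\ell!\,(2\lambda_0/n)^\ell$. Using (11), we have shown that
$$\mathbb E\,\mathcal I(s)\le\bar{\mathcal I},\qquad\bar{\mathcal I}\ge e^{-2n},\qquad\Delta^2/\bar{\mathcal I}\ge(\lambda_1/\lambda_0)^\ell/8.\tag{13}$$

*Step 3: The priors.* Let $a=(100B\bar{\mathcal I})^{-1/2}$. The squared maximum of a unit-norm spherical harmonic is at most the dimension of its space. Hence $\sup h^2\le\binom{n+2\ell}{2\ell}\le8^n$, and
$$a^2\sup h^2\le(8e^2)^n/(100B)\le1/100.$$
So $1\pm ah(t)$ are probability densities with respect to the uniform law of $\Pi$. Under prior $\pm$, draw the blocks independently from the corresponding density.

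By (12) and (13), the data from one block have $\chi^2$ divergence at most $a^2\bar{\mathcal I}=1/(100B)$ from their law under uniform $\Pi$. The laws of the data from all $B$ blocks under the two priors therefore have total variation distance at most $\sqrt{e^{0.01}-1}<0.11$.

*Step 4: The parameter.* Let $\gamma=(1-r)/2$, and let every entry of $c_Y$ and $c_X$ equal $\gamma/\sqrt{nB}$. The coefficients in each block have norm at most $1/(2\sqrt B)$, so A4 holds. With $\iota$ a vector of ones, every entry of $G$ equals
$$G_0=\frac{\gamma^2}{nB}\sum_b\iota'\Sigma_b^{-1}\iota\ \in[0,1/4].$$
Let $\bar G$ be the mean of $G_0$ under uniform $\Pi$, and set $\operatorname{cov}(Y,X)=\bar G$. Then $V$ is positive definite, A1 holds, and
$$\beta_{\rm long}=(\bar G-G_0)/(1-G_0).$$

Under either prior, the law of $\Sigma_b$ is invariant under rotations of $\mathbb R^n$. So $\mathbb E\,\iota'\Sigma_b^{-1}\iota=\mathbb E\operatorname{tr}\Sigma_b^{-1}$. Hence $G_0$ has mean $\bar G\pm\gamma^2a\Delta/n$, and its variance is at most $1/B$. By (13) and $\ell\asymp\log N$, there is $c_0>0$ such that for large $N$,
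$$\frac{\gamma^2a\Delta}n\ge\frac{\gamma^2(\lambda_1/\lambda_0)^{\ell/2}}{30\,n\sqrt B}\ge2N^{-1/2+c_0}.$$
By Chebyshev's inequality, with probability tending to one, $\beta_{\rm long}\le-N^{-1/2+c_0}$ under one prior and $\beta_{\rm long}\ge N^{-1/2+c_0}$ under the other.

By Step 3, under at least one of the priors a given rule guesses the opposite sign with probability at least $(1-0.11)/2$. For large $N$, some distribution in the support of that prior therefore has the stated property. Applying this to the sign of an estimator gives the bound on $\mathcal R_N$. ∎

### Section 5

**Proof of Proposition 2.** Let $\Sigma_0$ be the $n\times n$ tridiagonal matrix with ones on the diagonal and $-r/2$ beside it. Its eigenvalues lie in $(1-r,1+r)$. Give each of $B$ blocks the covariance matrix $Z_b\Sigma_0Z_b$, where the $Z_b$ are diagonal matrices of independent random signs. Fix $i<j$, let $\operatorname{cov}(Y,X)=0$, and on block $b$ set
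$$c_X=\gamma Z_b\mathbf e_i/\sqrt B,\qquad c_Y=\pm\gamma Z_b\mathbf e_j/\sqrt B .$$
Then $G_{YX}=\pm\gamma^2(\Sigma_0^{-1})_{ij}$, and the diagonal entries of $G$ do not depend on any of the signs. So the two cases have opposite values of $\beta_{\rm long}$ and the same $R^2_{\rm long}$.

Suppose some position $l$ with $i\le l\le j$ is omitted in a block. If $l=j$, the block's data do not involve the choice of $\pm$. If $l<j$, reversing the signs of $Z_b$ after position $l$ reverses $c_Y$ and leaves every other observed covariance unchanged. Either way, the block's data have the same law in the two cases.

The total variation distance between the cases is thus at most $Bp^{j-i+1}$. If this is at most $1/5$, every rule errs with probability at least $0.4$ at one of these distributions.

*Part 1.* Take $B=\lceil N\rceil$, $\gamma=(1-r)/2$, $i=1$, and $j=n$, where $n$ is the smallest integer with $Bp^n\le1/5$. Then $V\succeq I/2$, and A4 holds as in Step 4 of the previous proof. With $\lambda_\pm=(1\pm\sqrt{1-r^2})/2$, the usual recursion gives
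$$\det\Sigma_0=(\lambda_+^{n+1}-\lambda_-^{n+1})/\sqrt{1-r^2}.$$
Since $\rho=r/(2\lambda_+)$ and $p^{n-1}>1/(5B)$,
$$(\Sigma_0^{-1})_{1n}=\frac{(r/2)^{n-1}}{\det\Sigma_0}\ge\sqrt{1-r^2}\,\rho^{n-1}\ge\sqrt{1-r^2}\,(5B)^{-\log\rho/\log p}.$$
The claim follows from $|\beta_{\rm long}|\ge|G_{YX}|$.

*Part 2.* Take $r=1$, $n=3m-1$, $i=m$, $j=2m$, and $\gamma^2=3/(16m)$. Now
$$(\Sigma_0^{-1})_{kl}=2k(3m-l)/(3m)\qquad\text{for }k\le l.$$
So $G_{XX}=G_{YY}=1/4$ and $G_{YX}=\pm1/8$. Thus A1 holds and $\beta_{\rm long}=\mp1/6$. Each coefficient is at most $4m\gamma/(3\sqrt B)$ in absolute value, so the sums in A4 are at most $m^3/B$. Take $B=\lceil N\rceil m^3$, and choose $m$ large enough that $Bp^{m+1}\le1/5$. ∎
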